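\documentclass[prl,10pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Critical Scaling of the Basin Entropy in Boolean Network Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basin entropy of a network measures how much its final attractor reveals about a random initial state. For random Boolean networks with more than one input per node, its growth at criticality has so far been inferred from simulations and heuristic counts of relevant nodes. We prove that, for every connectivity $k\ge2$, the average basin entropy of critical networks with $n$ nodes is of order $n^{1/3}$. More generally, it is of order $(|s-1|+n^{-1/3})^{-1}$ as the sensitivity $s$ passes from the nearby ordered regime through a critical window of width $n^{-1/3}$. The lower bound persists on the chaotic side, where the entropy can exceed the random map value by an arbitrarily large factor.
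\end{abstract}
\maketitle

\paragraph{Introduction}

A deterministic system with finitely many states forgets part of its initial condition and keeps the rest forever. The attractor it reaches is a permanent record of where it started. The number of attractors only bounds the capacity of this record, because most of them may have negligible basins. What the system actually stores is the Shannon entropy of the basin sizes, introduced for Boolean networks by Krawitz and Shmulevich \cite{KS}.

Kauffman's random Boolean networks \cite{Kauffman} are the standard setting for this question. They pass from ordered to chaotic dynamics when the average sensitivity $s$ crosses one \cite{DP}; rigorous results on their stability go back to Refs.~\cite{LC,Lynch}. At the transition most nodes join a frozen core \cite{Flyvbjerg}. Scaling arguments indicate that, for connectivity $k\ge2$, about $n^{1/3}$ of the $n$ nodes remain relevant and lie largely on long loops \cite{SK,KMD,MD}.

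Reference \cite{KS} derived the growth $\sqrt{\pi n/2}\,\ln2$ of the average entropy for critical one-input networks. For $k=2,3$ it fitted simulations to the predicted number of relevant nodes (see also \cite{KS2,Drossel}). It also observed that small unbiased chaotic networks have an entropy close to the random map value $2(1-\ln2)$, in line with the annealed theory \cite{BP96}. Liu \textit{et al.} \cite{Liu} recently determined the one-input entropy up to $O(\ln n)$ and left higher connectivities open.

There are two obstacles for $k\ge2$. First, nodes that eventually freeze still act on the loops during the transient \cite{BP98}. For example, the rules $x_1\leftarrow x_1\wedge x_2$, $x_2\leftarrow1$ give basin weights $1/4$ and $3/4$, whereas the remaining loop alone has equal weights. Counting relevant nodes or attractors therefore gives no lower bound on the entropy. Second, for $k\ge5$ the frozen core cannot be found by propagating constant functions \cite{Moller}.

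In this Letter we overcome both obstacles and determine the order of the basin entropy for every $k\ge2$, at and near criticality. All statements concern the actual, quenched dynamics.

Each node $i\in[n]=\{1,\dots,n\}$ has $k$ input \emph{slots}. Each slot reads a uniformly chosen node, with repetitions allowed. The node also has a table $f_i:\{0,1\}^k\to\{0,1\}$ whose entries equal $1$ with probability $p$ and $0$ with probability $q=1-p$. All these choices are independent. The inputs $I_i$ and the table $f_i$ form the \emph{rule} of $i$. Synchronous updating defines a map $F$ on $\{0,1\}^n$, and the sensitivity is $s=2kpq$. We put
\begin{equation}
\ell=\frac{1}{|s-1|+n^{-1/3}} .
\end{equation}

\paragraph{Average basin entropy}

Let $X$ be a uniform initial state, $x(t)=F^t(X)$ its trajectory and $\mathcal A$ the attractor it reaches. For a given network, the weight $w_\alpha$ of an attractor $\alpha$ is the probability that $\mathcal A=\alpha$, and
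\begin{equation}
h=-\sum_\alpha w_\alpha\ln w_\alpha .
\end{equation}
The symbols $\Pp$ and $\E$ refer to both the network and $X$, and $\langle h\rangle=\E h$.

\medskip\noindent\textbf{Theorem.} \textit{Fix $k\ge2$.}

(i) \textit{There are $c,\ell_0>0$, depending only on $k$, such that $\Pp(h\ge c\ell)\ge c$ whenever $\ell\ge\ell_0$.}

(ii) \textit{For every $A\ge0$ there is $C=C(k,A)$ such that $\langle h\rangle\le C\ell$ whenever $1/2\le s\le1+An^{-1/3}$.}

\medskip
Thus $\langle h\rangle=\Theta(n^{1/3})$ throughout the window $s=1+O(n^{-1/3})$. On approaching the window from the ordered side, $\langle h\rangle=\Theta(1/(1-s))$. Part (i) holds on both sides of the transition.

We first construct the frozen core and prove (ii). Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $k$, and also on $A$ in the proof of (ii). We may assume that $n$ is large and that $1/2\le s\le1+\varepsilon$ for a small $\varepsilon=\varepsilon(k)$.

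\medskip\noindent\emph{Three-valued states.}
As in ternary circuit simulation \cite{Eichelberger}, we identify $z\in\{0,1,*\}^n$ with a subcube. We write $z\le z'$ for inclusion, $|z|$ for the number of stars, and $z^U$ for $z$ with stars placed on the set $U$. A table evaluated on $y\in\{0,1,*\}^k$ returns its common value if it is constant on the subcube $y$, and $*$ otherwise. This extends $F$ to a monotone map. We call $z$ a \emph{trap} if $F(z)\le z$ (cf.\ \cite{Klarner}). Trajectories never leave a trap.

If $z$ is independent of the rule of $i$ and has $un$ stars, then $F_i(z)=*$ with probability
\begin{equation}
g(u)=\sum_{j=1}^k\binom kj u^j(1-u)^{k-j}\bigl(1-p^{2^j}-q^{2^j}\bigr)
=su-\frac{k-1}{4k}s^2u^2+O(u^3).
\end{equation}
We can therefore fix $u_0=u_0(k)\le1/(8k)$ such that, with $b=1/64$,
\begin{equation}\label{g}
su/2\le g(u)\le su-bu^2\qquad(0\le u\le u_0).
\end{equation}

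We use two elementary facts.

\emph{Shifting.} For a Boolean state $x$, replace each table $f_i(y)$ by $f_i(y\oplus x_{I_i})$. The new network $F^{(x)}$ has the same law as $F$, and $F^{(x)}(0^U)=F(x^U)$ for all $U$. This makes sums over all states tractable, as in the mean attractor counts of Ref.~\cite{ST}.

\emph{Exposure} (cf.\ \cite{Scalia,JLTV,SS}). For $i\in[N]$ and $V\subseteq[N]$, let $E_i(V)$ be events that increase with $V$ and have probability $G(|V|)$. Suppose that the families belonging to different $i$ are independent. Build a chain $V_0\subset\dots\subset V_N$ with $|V_j|=j$, either upward or downward, each choice being determined by which events hold at the sets already built. Then the thresholds $\tau_i=\min\{j:E_i(V_j)\text{ holds}\}$ are independent, with $\Pp(\tau_i\le j)=G(j)$. Indeed, prescribing all thresholds determines the chain, and the prescription is then an intersection of independent events.

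\medskip\noindent\textbf{Lemma 1.} \textit{There is $\delta\in(0,u_0)$ such that the following hold with probability at least $1-e^{-cn}$.}

(a) \textit{Whenever $x$ is Boolean, $|D|\le\delta n$, and $F_i(x)=x_i$ for all $i\notin D$, the subcube $x^D$ lies in a trap with at most $u_0n$ stars.}

(b) \textit{No solution of $F(z)=z$ has $\delta n/2\le|z|\le u_0n$.}

\medskip\noindent\emph{Proof.}
Let $\Phi_x(U)$ be the set of stars of $F(x^U)$. Let $\cl_x(D)$ be the smallest $U\supseteq D$ with $\Phi_x(U)\subseteq U$. Under the hypothesis of (a), $x^{\cl_x(D)}$ is a trap.

Put $M=\lfloor u_0n\rfloor$ and apply exposure to the events $i\in\Phi_0(V)$. Build the chain upward, adding a new node of $D\cup\Phi_0(V_j)$ whenever one exists. If $|\cl_0(D)|\ge M$, one exists for every $j<M$, so $M\le|D|+|\Phi_0(V_M)|$. The last term is binomial, with mean at most $M-bu_0^2n/2$ if $\varepsilon\le bu_0/4$. For $\delta\le bu_0^2/4$, Hoeffding's inequality gives $\Pp(|\cl_0(D)|\ge M)\le e^{-c_1n}$, with $c_1$ independent of $\delta$.

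For $D'\subseteq D$, write $x\oplus D'$ for $x$ flipped on $D'$. By shifting,
\begin{equation}
\sum_x\Pp\bigl(F(x)=x\oplus D',\ |\cl_x(D)|\ge M\bigr)
=\sum_x\Pp\bigl(F(0)=x\oplus D',\ |\cl_0(D)|\ge M\bigr)\le e^{-c_1n}.
\end{equation}
There are at most $(2e/\delta)^{\delta n}$ pairs $D'\subseteq D$, so (a) follows for small $\delta$.

Shifting also shows that the mean number of solutions of $F(z)=z$ with star set $U$ is $\Pp(\Phi_0(U)=U)$. The mean number with $m=un$ stars is therefore
\begin{equation}\label{Bm}
B_m=\Pp\bigl(\mathrm{Bin}(n,g(u))=m\bigr).
\end{equation}
If $\varepsilon\le b\delta/4$ and $\delta/2\le u\le u_0$, then $g(u)\le u-bu^2/2$. Hence $B_m\le e^{-cn}$, which proves (b). \hfill$\square$

\medskip
Typical trajectories enter one of these traps. We need a version of this statement in which some data are hidden. Given sets $S,Q\subseteq[n]$, define the \emph{cavity trajectory}
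\begin{equation}
z^Q(0)=X^{S\cup Q},\qquad z^Q(t+1)=\bigl[F(z^Q(t))\bigr]^Q .
\end{equation}
The nodes of $S$ are thus hidden initially, and those of $Q$ at all times. The state $z^Q(t)$ contains $x(t)$ and increases with $Q$. It depends neither on $X_S$ nor on the rules of the nodes in $Q$.

\medskip\noindent\textbf{Lemma 2.} \textit{There are constants $T_0$ and $\gamma>0$ with the following property. If $|S|+|Q|\le\gamma n$, then with probability at least $1-e^{-cn}$ every $z^Q(t)$ has at most $u_0n$ stars, and all those with $t\ge T_0$ lie in one trap with at most $u_0n$ stars.}

\medskip\noindent\emph{Proof.}
On a $k$-ary tree with independent tables and initial bits, let $d_t$ be the probability that the root differs at times $t$ and $t+1$. It obeys the recursion of Ref.~\cite{DP},
\begin{equation}
d_{t+1}=\frac sk\bigl[1-(1-d_t)^k\bigr]\le s\,(d_t-d_t^2/2).
\end{equation}
Taking $\varepsilon\le\delta/16$, we can fix $T_0$ with $d_{T_0}\le\delta/4$.

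Call node $i$ \emph{quiet} if $x_i(T_0)=x_i(T_0+1)$ and its backward neighborhood of depth $T_0+1$ avoids $S\cup Q$. Deciding this reveals at most $K=K(k,T_0)$ nodes. Let $D$ be the set of nodes that are not quiet.

Sample $r=\lfloor\gamma n\rfloor$ independent uniform nodes and explore their neighborhoods in turn. Given the earlier explorations, the next one agrees with a fresh tree unless it draws a node already seen or a node of $S\cup Q$. This has probability at most $2\gamma K^2$, which is at most $\delta/4$ for small $\gamma$. Thus $\E(|D|/n)^r\le(\delta/2)^r$, and $\Pp(|D|>\delta n)\le2^{-r}$.

For $t\le T_0$ all stars of $z^Q(t)$ lie in $D$, and $Q\subseteq D$. Apply Lemma 1(a) to $x(T_0)$ and $D$. The resulting trap contains $z^Q(T_0)$ and has stars on $Q$, so it contains every later $z^Q(t)$. \hfill$\square$

\medskip\noindent\emph{Proof of (ii).}
Let $\mathcal Z$ be the set of solutions of $F(z)=z$ with $|z|\le u_0n$. Iterating $F$ on a trap gives a decreasing sequence of subcubes, each containing all attractors of that trap. By Lemma 2 with $S=Q=\emptyset$, the total weight $w_{\rm out}$ of the attractors lying in no member of $\mathcal Z$ therefore satisfies $\E w_{\rm out}\le e^{-cn}$.

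To $z\in\mathcal Z$ with star set $U$ we attach two digraphs. The \emph{inner} one, on $U$, has an edge $j\to i$ if $i$ reads $j$. The \emph{outer} one, on $[n]\setminus U$, has an edge $j\to i$ if some slot of $i$ reads $j$ and starring that slot alone turns the output $F_i(z)$ into a star. Let $n_c(z)$ be the number of nodes on inner cycles. Call $z$ \emph{stable} if its outer digraph is acyclic.

A periodic state in $z$ is determined by its values on the inner cycles. To see this, extend two periodic orbits to all integer times and treat the strong components of the inner digraph in topological order. Suppose the orbits agree upstream at all times. A node on no cycle then agrees at all times. A cyclic component that agrees at time $0$ agrees at all later times, and hence always, by periodicity. So $z$ contains at most $2^{n_c(z)}$ attractors.

On the event of Lemma 1, every maximal $z\in\mathcal Z$ is stable. Suppose instead that $v$ lies on an outer cycle. By Lemma 1(b), $|U\cup\{v\}|\le\delta n$. By Lemma 1(a), $z^{\{v\}}$ lies in a trap $y$ with at most $u_0n$ stars. The star at $v$ forces stars of $y$ all around the cycle. Let $z'\le y$ be $z$ with that cycle starred. Then $z'\le F(z')$, so the iterates of $z'$ increase to a member of $\mathcal Z$ strictly above $z$, a contradiction.

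On this event, splitting the entropy according to whether $\mathcal A$ lies in a member of $\mathcal Z$ gives
\begin{equation}
\frac h{\ln2}\le1+nw_{\rm out}+\sum_{z\in\mathcal Z\text{ stable}}\bigl(1+n_c(z)\bigr).
\end{equation}
On its complement we use $h\le n\ln2$. Shifting replaces the sum over states with star set $U$ by the single state $0^U$ and the event $\Phi_0(U)=U$. Conditioned on this event, the rules remain independent. The two digraphs are then independent, and in each of them the nodes have i.i.d.\ in-degrees and uniformly chosen in-neighbors. For $|U|=m=un$, let $\pi_m$ be the conditional probability of stability and $\nu_m$ the conditional mean of $n_c$. We obtain
\begin{equation}\label{sum}
\langle h\rangle\le C+\sum_{m\le u_0n}B_m\,\pi_m\,(1+\nu_m).
\end{equation}

\emph{Bound on $\pi_m$.} The outer digraph has $N=n-m$ nodes. Counting only nodes that read no star shows that the in-degree $\kappa$ has mean at least $s(1-u)^k\ge s-2ku$. Apply exposure to the events ``$i$ has an in-neighbor in $V$'', for which $G(j)=1-\E(1-j/N)^\kappa$. With $J=\lfloor N^{2/3}\rfloor$ we have
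\[
G(j)\ge\mu j/N\quad(j\le J),\qquad \mu=\min(s,1)-2ku-k^2J/N\in(0,1).
\]
Build the chain downward, deleting a node without in-neighbors in $V_j$ whenever possible. If the digraph is acyclic, this is always possible, and then $\#\{i:\tau_i\le j\}<j$ for every $j\ge1$.

Realize $\tau_i\le j$ as $\omega_i\le G(j)$, with independent uniform variables $\omega_i$. Acyclicity then implies $Y_j<j$ for $1\le j\le J$, where $Y_j=\#\{i:\omega_i\le\mu j/N\}$. The ballot theorem \cite{Takacs} states that, for partial sums of exchangeable nonnegative integer variables, this event has probability $(1-Y_J/J)_+$ given $Y_J$. Here $Y_J$ has mean $\mu J$ and variance at most $J$, so
\begin{equation}\label{pi}
\pi_m\le1-\mu+J^{-1/2}\le C(1/\ell+u).
\end{equation}

\emph{Bound on $\nu_m$.} A node reads two or more stars with probability $O(u^2)$. By (\ref{g}), the inner in-degree therefore has mean $1+\theta$ with $0\le\theta\le Cu$. The mean number of nodes on cycles of length $l$ is at most $(1+\theta)^l$.

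Explore the out-edges breadth first from a fixed node. When $r$ nodes remain unprocessed, there are at most $r-1$ undiscovered nodes. Each is conditioned to read no processed node, which can only lower its mean in-degree. By Jensen's inequality, each of them independently reads the current node with probability at most $1-(1-1/r)^{1+\theta}$. Since $-(r-1)\ln(1-1/r)\le1$, the exploration is dominated by a Poisson$(1+\theta)$ branching process. Iterating $y\mapsto1-e^{-(1+\theta)y}$ shows that this process survives $t$ generations with probability at most $C(\theta+1/t)$.

A node on a cycle either lies on one of length at most $t$, or its exploration survives $t$ generations. Taking $t=\lceil\min(\sqrt m,1/\theta)\rceil$ gives
\begin{equation}\label{nu}
\nu_m\le C(\sqrt m+m^2/n).
\end{equation}

\emph{Summation.} Write $m=y\ell^2$ and recall that $\ell^3\le n$. Equations (\ref{pi}) and (\ref{nu}) give $\pi_m(1+\nu_m)\le C(1+y)^3$. For $y$ larger than a constant depending on $A$, we have
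\[
1-g(u)/u\ge1-s+bu\ge1/(2\ell).
\]
This is immediate if $1-s\ge n^{-1/3}$. Otherwise it follows from $\ell\ge n^{1/3}/(A+2)$.

Let $\mathrm{KL}$ denote the binary relative entropy. Then $B_m=\Pp(\mathrm{Bin}(n,u)=m)\,e^{-n\,\mathrm{KL}(u\|g)}$, and $\mathrm{KL}(u\|g)\ge(u-g)^2/(2u)$ for $g\le u$. Hence $B_m\le C(m+1)^{-1/2}e^{-cy}$ for all $m\le u_0n$. Substituting into (\ref{sum}),
\begin{equation}
\langle h\rangle\le C+C\sum_{m\ge0}\frac{(1+m/\ell^2)^3}{\sqrt{m+1}}\,e^{-cm/\ell^2}\le C\ell .
\end{equation}
This proves (ii). \hfill$\square$

\paragraph{Critical ensembles}

We now prove (i) by exhibiting initial bits that are stored forever. A bit that starts on a loop is exposed to the whole transient and is easily overwritten. We therefore follow bits that travel along a path and enter a loop only after the other inputs of that loop have frozen.

Fix a small constant $a\le1$, to be chosen below, and then take $\ell_0$ large. Put $T=\lfloor a\ell\rfloor$, so that
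\begin{equation}\label{T}
|s-1|\le1/T,\qquad T^3\le a^3n .
\end{equation}
Fix a set $S$ of $\lceil n/T\rceil$ nodes. Let $\bar z^Q(t)$ be the smallest subcube containing all $z^Q(t')$ with $t'\ge t$. Its Boolean entries are nodes frozen from time $t$ on. Write $\rho^Q_t$ and $\bar\rho^Q_t$ for the densities of stars in $z^Q(t)$ and $\bar z^Q(t)$.

The dependence between a node's rule and the trajectory of its inputs is handled by monotonicity. If $i\notin Q$ and $Q'\supseteq Q\cup\{i\}$, then
\begin{equation}\label{cav}
z_i^Q(t+1)\le F_i\bigl(z^{Q'}(t)\bigr),\qquad
\bar z_i^Q(t+1)\le F_i\bigl(\bar z^{Q'}(t)\bigr),
\end{equation}
and the states on the right are independent of the rule of $i$. This is the idea of the cavity method \cite{MPV}, used here as an exact inequality.

\medskip\noindent\textbf{Lemma 3.} \textit{If $a$ is small and $\ell$ is large, then}
\begin{align}
\E\exp(10k^2T\rho_t^Q)&\le C &&(|Q|\le10T,\ t\le5T),\label{exp}\\
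\E\bar\rho_T^Q&\le C/T &&(|Q|\le5T).\label{hull}
\end{align}

\noindent\emph{Proof.}
Fix an integer $r\ge1$ with $15rT\le\gamma n/2$. Lemma 2 then applies to every set of at most $15rT$ nodes. Let $M(m,t)=\max_{|Q|\le m}\|\rho^Q_t\|_r$, where $\|\cdot\|_r$ is the $L^r$ norm.

The moment $\E(\rho^Q_{t+1})^r$ is the probability that $r$ independent uniform nodes $i_1,\dots,i_r$ are all stars of $z^Q(t+1)$. Put $Q'=Q\cup\{i_1,\dots,i_r\}$. Call an index \emph{trivial} if its node lies in $Q$ or repeats an earlier node. Suppose $j$ indices are trivial. By (\ref{cav}), the conditional probability that all the nodes are stars is at most $\E\,g(\rho_t^{Q'})^{r-j}\le\beta^{r-j}$, where
\[
\beta=\max_{|Q'|\le m+r}\|g(\rho_t^{Q'})\|_r\le sM(m+r,t)+e^{-cn/r}.
\]
The last inequality uses (\ref{g}) and Lemma 2. Given the preceding indices, each index is trivial with probability at most $(m+r)/n$. Hence $\E\beta^{r-j}\le(\beta+(m+r)/n)^r$. Since $e^{-cn/r}\le r/(cn)$, we obtain
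\begin{equation}
M(m,t+1)\le sM(m+r,t)+(m+Cr)/n .
\end{equation}
We iterate this at most $5T$ times, down to $M(m,0)\le(|S|+m)/n$. With (\ref{T}), the result is
\begin{equation}\label{mom}
\|T\rho_t^Q\|_r\le C(1+rT^3/n)\le C(1+a^3r),
\end{equation}
where $C$ does not depend on $a$. If $15rT>\gamma n/2$, then $rT^2/n\ge1$ for large $T$, so (\ref{mom}) holds trivially. Expanding the exponential and using $r!\ge(r/e)^r$ proves (\ref{exp}) for small $a$.

For (\ref{hull}), put $y_t=\max_{|Q|\le6T-t}\E\bar\rho^Q_t$. For $T_0\le t<T$, we combine (\ref{cav}), (\ref{g}), Lemma 2 and Jensen's inequality to get
\begin{equation}
y_{t+1}\le sy_t-by_t^2+6T/n+e^{-cn}\le(1+1/t)\,y_t-by_t^2+7/t^2 .
\end{equation}
The right side increases with $y_t$ on $[0,1]$. Choose an integer $B\ge T_0$ with $bB^2\ge2B+7$. The bound $y_t\le B/t$ is trivial for $t\le B$. It follows by induction for $B<t\le T$, because $B/t-B/t^2\le B/(t+1)$. \hfill$\square$

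\medskip
Say that an edge $j\to i$ is \emph{present} if $i$ reads $j$. It is \emph{sensitive at time $t$} if some slot of $i$ reads $j$ and flipping that slot alone changes the output of $f_i$ in the state $x(t)$.

\medskip\noindent\textbf{Lemma 4.} \textit{Let $H$ be a fixed digraph with $e$ edges on a set $Q$ of at most $10T$ nodes, $d$ of which have positive in-degree. Assign a time $t_i\le5T$ to each node $i$ of in-degree one. The probability that all edges of $H$ are present, and that the edge entering each such $i$ is sensitive at time $t_i$, is at most $Cn^{-e}k^{2(e-d)}$.}

\medskip\noindent\emph{Proof.}
Condition on the whole trajectory $z^Q$. The rules in $Q$ keep their original independent laws. A node of in-degree $e_i\ge2$ has its required edges with probability at most $(k/n)^{e_i}\le n^{-e_i}k^{2(e_i-1)}$.

For a node of in-degree one, choose the slot that carries the edge. Sensitivity requires either that another slot reads a star of $z^Q(t_i)$, or that the table is sensitive at the Boolean values supplied by $z^Q(t_i)$. This condition on the rule has probability at most
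\[
\frac kn\bigl(2pq+k\rho^Q_{t_i}\bigr)\le\frac{\max(s,1)}{n}\exp\bigl(k^2\rho^Q_{t_i}\bigr).
\]
We multiply these bounds over the nodes. The factor $\max(s,1)^{10T}$ is bounded by (\ref{T}), and $\E\exp(k^2\sum_i\rho^Q_{t_i})\le C$ by convexity and (\ref{exp}). \hfill$\square$

\medskip\noindent\emph{Lassos.}
A \emph{lasso} is a sequence of distinct nodes $v_0,\dots,v_{t+L-1}$ with
\[
T<t\le2T<L\le3T,
\]
of which only $v_0$ lies in $S$. We extend it by $v_{r+L}=v_r$ for $r\ge t$, and its edges are $v_{r-1}\to v_r$. The nodes $v_0,\dots,v_{t-1}$ form its tail and the others its loop. The \emph{junction} $v_t$ has two incoming edges.

Let $Q$ be its node set, $z=z^Q$ and $\bar z=\bar z^Q(T)$. The lasso is \emph{good} if the following hold.

(G1) Each edge is carried by exactly one slot. All other slots of nodes in $Q$, called \emph{side slots}, read nodes that are Boolean in $\bar z$.

(G2) For $1\le r<t$, the side slots of $v_r$ and of $v_{L+r}$ read nodes that are Boolean in $z(r-1)$.

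(G3) For $1\le r<t$, node $v_r$ copies or negates its edge slot when its side slots take their values in $z(r-1)$. When the side slots take their values in $\bar z$, the junction computes the XOR of its two edge slots, and every other loop node copies or negates its edge slot.

Call a quantity \emph{known} if it is determined by the network and the initial bits outside $S$. Goodness is known, and so are the Boolean entries of $z$. We claim that, for a good lasso,
\begin{equation}\label{keep}
x_{v_r}(r)\oplus X_{v_0}\ \text{ is known for every }r\ge0 .
\end{equation}

For $r<t$ this follows from (G2) and (G3). Since $v_L\notin S$, condition (G2) also shows inductively that $x_{v_{L+r}}(r)$ is known for $0\le r<t$. At time $t-1$ the junction thus reads the traveling bit in one edge slot and a known bit in the other. This gives (\ref{keep}) at $r=t$.

By (G1), each tail node $v_r$ has a known constant value from time $T+1+r$ on. In particular, $v_{t-1}$ is constant from time $T+t$. The traveling bit is next read by the junction at time $t+L-1\ge T+t$. So (G3) carries it around the loop forever, which proves (\ref{keep}).

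From time $3T$ on, the loop is a cyclic shift register with known negations. Its period divides $2L$ and all its edges are sensitive.

\medskip\noindent\emph{First moment.}
For $v\in S$, let $N_v$ count the good lassos with $v_0=v$. Fix a lasso and condition on its cavity trajectory. Let $\phi_r$ be the fraction of nodes that (G1) and (G2) forbid as side inputs of $v_r$. This is at most $\bar\rho_T^Q$ plus, where (G2) applies, a single density $\rho^Q_{t'}$ with $t'<2T$.

The rules in $Q$ are conditionally independent. The conditions on $v_0$, on the junction, and on any other node $v_r$ have respective probabilities
\[
(1-\phi_0)^k,\qquad \frac{k(k-1)p^2q^2}{n^2}(1-\phi_t)^{k-2},\qquad \frac sn(1-\phi_r)^{k-1}.
\]
Lemma 3 gives $\E\sum_r\phi_r\le C$. Lemma 2 gives $\max_r\phi_r\le2u_0\le1/2$, except with exponentially small probability. By Markov's inequality, $\prod_r(1-\phi_r)^k\ge c$ with probability at least $1/3$. Also $s^{t+L-2}\ge c$ by (\ref{T}). The lasso is therefore good with probability at least $cn^{-(t+L)}$.

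For each of the $T^2$ pairs $(t,L)$ there are at least $(n-|S|-5T)^{t+L-1}\ge cn^{t+L-1}$ lassos starting at $v$. Hence
\begin{equation}\label{first}
\E N_v\ge cT^2/n .
\end{equation}

\medskip\noindent\emph{Second moment.}
Consider two lassos starting at $v$, and let $H$ be their union. View the second as a walk stopped at its first repeated node. Call a step of this walk a \emph{landing} if it is not an edge of the first lasso and it ends at a node of the first lasso or at a node already visited.

The walk consists of stretches along the first lasso and of excursions. An excursion passes through new nodes, possibly none, and ends with a landing. If there are $j$ landings, then $H$ has $d+1$ nodes and $e=d+1+j$ edges, where $d$ counts the nodes of positive in-degree, that is, all nodes except $v$.

Every node of the first lasso has a unique outgoing lasso edge. Up to the labels of the nodes, the pair is therefore determined by $(t,L)$ for the first lasso and by the starting step, final step and landing node of each excursion. There are at most $T^2(250T^3)^j$ such shapes, each with at most $n^d$ labelings.

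In a good lasso the edge $v_{r-1}\to v_r$ is sensitive at time $r-1$. Lemma 4 therefore applies to $H$, with times determined by the shape, and gives
\begin{equation}\label{second}
\E N_v^2\le C\sum_{j\ge0}T^2(250T^3)^j\Bigl(\frac{k^2}{n}\Bigr)^{1+j}\le\frac{CT^2}{n},
\end{equation}
provided $250k^2a^3\le1/2$. This is the last requirement on $a$.

Let $R=\{v\in S:N_v\ge1\}$. By the Cauchy--Schwarz inequality, (\ref{first}) and (\ref{second}),
\begin{equation}\label{R}
\E|R|\ge\sum_{v\in S}\frac{(\E N_v)^2}{\E N_v^2}\ge cT .
\end{equation}

\medskip\noindent\emph{From stored bits to entropy.}
Let $\Lambda$ be the number of distinct loops of good lassos. Each node of such a loop has exactly one input whose value depends on $X_S$ at arbitrarily late times, namely its predecessor on the loop. Distinct loops are therefore disjoint.

There are at most $n^L/L$ cycles of length $L$, and $\sum_{2T<L\le3T}1/L\le1$. Applying Lemma 4 at time $3T$, to one cycle and to two disjoint cycles, gives $\E\Lambda^2\le C$. By (\ref{keep}), different bits of $X_R$ occupy different loop nodes at time $3T$. Hence $|R|\le3T\Lambda$ and $\E|R|^2\le CT^2$.

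Now fix the network and the initial bits outside $S$. Then $R$ is fixed and $X_R$ is uniform. Let $\tau\ge3T$ be the first time at which the trajectory visits the lexicographically first state of $\mathcal A$. For a loop of length $L$, that state and the residue $\tau\bmod2L$ determine the state of the loop at every time from $3T$ on. By (\ref{keep}), $X_R$ is thus a function of $\mathcal A$ and of $\Lambda$ residues, each taking at most $6T$ values. The conditional entropy of $\mathcal A$ is therefore at least $|R|\ln2-\Lambda\ln(6T)$.

Conditioning cannot increase entropy. Writing $\E_X$ for the average over initial states, we conclude that every network satisfies
\begin{equation}
h\ge\ln2\;\E_X|R|-\ln(6T)\;\E_X\Lambda .
\end{equation}
By (\ref{R}), the bound on $\E|R|^2$ and the Paley--Zygmund inequality, $\E_X|R|\ge cT$ with probability at least $c$. By Markov's inequality, $\E_X\Lambda\le\sqrt T$ except with probability $C/\sqrt T$. For large $\ell$ this gives $\Pp(h\ge c\ell)\ge c$, which proves (i). \hfill$\square$

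\paragraph{Conclusions}

We have shown that critical random Boolean networks of any fixed connectivity $k\ge2$ permanently store, on average, of order $n^{1/3}$ bits about a random initial state. This establishes the scaling suggested in Ref.~\cite{KS}, without assuming that entropies of components add or that frozen nodes leave the basin weights unchanged. On the ordered side, the growth is cut off at order $1/(1-s)$. A network ensemble approaching criticality from that side must thus be tuned to within order $n^{-1/3}$ to reach the critical storage capacity.

The theorem also changes the picture of the chaotic regime. For $k\ge3$ and fixed $s>1$ close to one, it gives
\begin{equation}
\liminf_{n\to\infty}\langle h\rangle\ge\frac{c}{s-1}.
\end{equation}
The random map value $2(1-\ln2)$ therefore cannot be the limit throughout the chaotic phase. This does not conflict with the simulations of Ref.~\cite{KS}, whose chaotic ensembles had $s\ge3/2$.

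Several questions remain. Our bounds match only up to constants, and we do not prove that $\langle h\rangle/n^{1/3}$ converges. We also give no upper bound on the chaotic side beyond the critical window. Whether the basin entropy stays bounded there at fixed $k$ is the part of the conjecture of Ref.~\cite{KS} that is still open.

\begin{thebibliography}{99}
\bibitem{KS} P. Krawitz and I. Shmulevich, Phys. Rev. Lett. \textbf{98}, 158701 (2007).
\bibitem{Kauffman} S. A. Kauffman, J. Theor. Biol. \textbf{22}, 437 (1969).
\bibitem{DP} B. Derrida and Y. Pomeau, Europhys. Lett. \textbf{1}, 45 (1986).
\bibitem{LC} T. {\L}uczak and J. E. Cohen, Adv. Appl. Math. \textbf{12}, 505 (1991).
\bibitem{Lynch} J. F. Lynch, Random Struct. Algorithms \textbf{6}, 239 (1995).
\bibitem{Flyvbjerg} H. Flyvbjerg, J. Phys. A \textbf{21}, L955 (1988).
\bibitem{SK} J. E. S. Socolar and S. A. Kauffman, Phys. Rev. Lett. \textbf{90}, 068702 (2003).
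\bibitem{KMD} V. Kaufman, T. Mihaljev and B. Drossel, Phys. Rev. E \textbf{72}, 046124 (2005).
\bibitem{MD} T. Mihaljev and B. Drossel, Phys. Rev. E \textbf{74}, 046101 (2006).
\bibitem{KS2} P. Krawitz and I. Shmulevich, \textit{Entropy of complex relevant components of Boolean networks}, arXiv:0708.1538.
\bibitem{Drossel} B. Drossel, \textit{Random Boolean networks}, arXiv:0706.3351.
\bibitem{BP96} U. Bastolla and G. Parisi, \textit{Closing probabilities in the Kauffman model: an annealed computation}, arXiv:cond-mat/9510137.
\bibitem{Liu} R. Liu, A. Ghosh, S. Campbell, V. S. N. Bavisetty, M. Wheeler and C. Kadelka, \textit{Permutation order governs basin entropy in critical one-input Boolean networks}, arXiv:2611.08532.
\bibitem{BP98} U. Bastolla and G. Parisi, Physica D \textbf{115}, 219 (1998).
\bibitem{Moller} M. M\"oller and B. Drossel, \textit{Formation of the frozen core in critical Boolean networks}, arXiv:1301.6937.
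\bibitem{Eichelberger} E. B. Eichelberger, IBM J. Res. Dev. \textbf{9}, 90 (1965).
\bibitem{Klarner} H. Klarner, A. Bockmayr and H. Siebert, Nat. Comput. \textbf{14}, 535 (2015).
\bibitem{ST} B. Samuelsson and C. Troein, Phys. Rev. Lett. \textbf{90}, 098701 (2003).
\bibitem{Scalia} G. Scalia-Tomba, Adv. Appl. Probab. \textbf{17}, 477 (1985).
\bibitem{JLTV} S. Janson, T. {\L}uczak, T. Turova and T. Vallier, Ann. Appl. Probab. \textbf{22}, 1989 (2012).
\bibitem{SS} B. Samuelsson and J. E. S. Socolar, Phys. Rev. E \textbf{74}, 036113 (2006).
\bibitem{Takacs} L. Tak\'acs, \textit{Combinatorial Methods in the Theory of Stochastic Processes} (Wiley, New York, 1967).
\bibitem{MPV} M. M\'ezard, G. Parisi and M. A. Virasoro, \textit{Spin Glass Theory and Beyond} (World Scientific, Singapore, 1987).
\end{thebibliography}
\end{document}
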